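\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tvd}[2]{\|#1-#2\|_{\mathrm{tvd}}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\bias}{bias}
\DeclareMathOperator{\dec}{dec}
\newcommand{\rv}{\mathsf{v}}
\newcommand{\rw}{\mathsf{w}}
\newcommand{\rk}{\mathsf{k}}
\newcommand{\rt}{\mathsf{t}}

\title{A Short Proof that Semi-Streaming Maximal Independent Set\\ Needs $\Omega(\log\log n)$ Passes}
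\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Konrad, Naidu, and Sundaresan (STOC 2024) proved that finding a maximal independent set of an $n$-vertex graph in $p$ streaming passes takes $n^{1+1/(2^p-1)-o(1)}$ space. The known $O(\log\log n)$-pass semi-streaming algorithm is therefore optimal. Their proof nests hard instances by a graph product. It then eliminates rounds one at a time, using a direct-sum argument, message compression, and a simulation on a resampled input.

\medskip

We give a short, self-contained proof of their theorem, which also reduces the lower-order loss from $2^{O(p\log^{5/6}n)}$ to $2^{O(p\sqrt{\log n})}$. We write the hard graph in coordinates, where its key property follows because a line meets a sphere in at most two points. We then follow \textbf{one random path} in a tree of pointers and show that the next pointer is always close to uniform. This uses only the rectangle property, subadditivity of entropy, and Pinsker's inequality.
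\end{abstract}

\section{Introduction}

A semi-streaming algorithm~\cite{FKMSZ05} scans the edge list of an $n$-vertex graph, in adversarial order and possibly several times, while keeping only $n\cdot\mathrm{polylog}(n)$ bits in memory. The basic question about a problem in this model is how many passes it needs.

This paper concerns the \emph{Maximal Independent Set (MIS)} problem, which asks for an independent set to which no vertex can be added. Ahn et al.~\cite{ACGMW15} solved it in $O(\log\log n)$ passes. Lower bounds were known only for a single pass~\cite{ACK19,CDK19} until Assadi, Konrad, Naidu, and Sundaresan~\cite{AKNS24} settled the question. We give a much shorter proof of their result.

\begin{result}[\cite{AKNS24}; formalized in Corollary~\ref{cor:stream}]\label{res:stream}
A $p$-pass streaming algorithm that finds an MIS with constant probability uses $n^{1+1/(2^p-1)-o(1)}$ space. Semi-streaming space therefore forces $\Omega(\log\log n)$ passes.
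\end{result}

As in~\cite{AKNS24}, this follows from a tradeoff between rounds and communication for players who each hold part of the edge set and take turns writing on a blackboard.

\begin{result}[\cite{AKNS24}; formalized in Theorem~\ref{thm:cc}]\label{res:cc}
If $r+1$ players find an MIS in $r$ rounds with constant probability, then they communicate $n^{1+1/(2^r-1)-o(1)}$ bits.
\end{result}

We prove both results for every number of passes or rounds and every positive constant success probability. The bounds come out slightly stronger than the original ones. The $o(1)$ term hides a factor $2^{O(r\sqrt{\log n})}$ in place of $2^{O(r\log^{5/6}n)}$, and the success probability may be as small as $2^{-\sqrt{\log n}}$.

\subsection{Our Techniques}

We keep the idea behind the hard instance of~\cite{AKNS24}, which they call \emph{hierarchical embedding}, and simplify both parts of their proof.

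In the \emph{combinatorial} part, they build graphs with many disjoint unique paths, define a product that embeds smaller instances along those paths, and recurse. We unroll the recursion into one explicit graph with two edge rules. A single lemma then reads the hidden data off any MIS.

The larger change is in the \emph{information-theoretic} part. They turn an $r$-round protocol into an $(r-1)$-round protocol for a smaller instance. This takes a direct-sum argument for information cost, the compression scheme of~\cite{HJMR07}, a truncation step, and a procedure for sampling the first round without communication. We construct no new protocol. We track one number, the expected distance of the current pointer from uniform, and show that it barely grows from one round to the next.

\subsection{More Context and Related Work}

\subsubsection*{Sources of the hard instance}
The tree of instances, the layering, and the balance of parameters are all from~\cite{AKNS24}, who build on a two-level construction of Konrad and Naidu~\cite{KN24}. Joining two copies of a graph by a biclique comes from the one-pass bounds~\cite{ACK19,CDK19}. Taking slopes from a sphere goes back to Behrend~\cite{Beh46} and Ruzsa and Szemer\'edi~\cite{RS78}; \cite{AKNS24} use it in a form due to Abboud and Bodwin~\cite{AB16}.

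\subsubsection*{Pointer chasing}
Showing by induction that the next pointer is nearly uniform given the transcript is the method of Nisan and Wigderson~\cite{NW93}; see also~\cite{Yeh20,RY20}. The case of a tree with only one relevant path is the tree pointer jumping problem~\cite{CCM08}. Our analysis is an adaptation of this classical method. The point is that it applies almost unchanged to a tree with many relevant paths, once the path to follow is chosen at random and hidden from the players.

\subsubsection*{Later work on hierarchical embeddings}
The round elimination argument of~\cite{AKNS24} has since been used for matchings~\cite{ABKNS25,LNNS26}. Closest to this paper is the second proof of Liu, Naidu, Nguyen, and Sundaresan~\cite{LNNS26}, who study approximate bipartite matching. They consider the same tree of pointers as we do, with one-bit leaves, and prove by a direct induction a lower bound that matches the quantity $M$ below up to logarithmic factors. So neither that bound nor the possibility of a direct induction is new here. Their induction bounds the information revealed about the entire table of selected entries at each level. Ours follows a single entry in total variation distance. It loses no logarithmic factors, and it handles the small success probabilities that Result~\ref{res:cc} requires.

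\subsubsection*{A note on the presentation}
Section~\ref{sec:overview} is informal and can be skipped. The substance of the proof is in Lemma~\ref{lem:decode} and Claim~\ref{clm:step}. No result of~\cite{AKNS24} or~\cite{LNNS26} is used.

\section{Technical Overview}\label{sec:overview}

\subsection{A Tree of Pointers}

Take a tree of depth $r$ in which the children of a node at depth $j-1$ form $|T_j|$ groups of $|K_j|$ nodes each. Every internal node holds a random pointer to one of its groups, and every leaf holds a random string. A node is \emph{special} if it can be reached from the root by following pointers. Each level belongs to one player, and in every round the deeper levels speak first. The goal is to learn the strings at all special leaves.

In $r+1$ rounds the players could reveal the special nodes level by level. To save a round, the owner of some level $j$ can send its data for all groups below the special nodes of level $j-1$, before learning which groups are selected. This means sending about
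\[
M_j=|K_1|\cdots|K_j|\cdot|T_j|
\]
entries. We show that roughly $M=\min_j M_j$ bits are necessary.

\subsection{Combinatorial Part: Nodes as Lines}

A child at depth $j$ is a line $\sigma\mapsto t+\sigma k$ in a grid. Its offset $t$ names its group, and its slope $k$ lies on a sphere. Vertices of the graph are tuples of grid points, one for each level. A node enforces its pointer by placing bicliques on the vertices that lie on none of the selected lines. An MIS must avoid one side of each biclique, and the sphere ensures that other lines add no edges among the selected vertices on that side. Descending in this way, we find the string of every special leaf written in the MIS.

A grid with $N_j$ points gives $|T_j|\approx|K_j|\approx N_j$, so $n\approx N_1\cdots N_r$ and $M_j\approx N_1\cdots N_j\cdot N_j$. The choice $N_j=N_{j+1}^2$ makes every $M_j$ about $n^{1+1/(2^r-1)}$.

\subsection{Information-Theoretic Part: One Random Path}

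Follow a random special path. Suppose that its pointer at depth $j-1$ is still nearly uniform when the owner of level $j$ speaks in round $j$. Then the next node on the path is spread over at least $M_j$ possibilities. A board with far fewer than $M_j$ bits says almost nothing about the label of such a node. Its owner is now silent until round $j+1$, which is what the next step of the induction needs.

Compression is needed in~\cite{AKNS24} because information cost can change greatly under a small change of the input distribution. The quantity we track is the expectation of a function with values in $[0,1]$, so it has no such problem.

\section{Preliminaries}

\paragraph{Notation.} Logarithms are in base two and $[m]=\{1,\dots,m\}$. We write $\dist(Y)$ for the distribution of $Y$, $H$ for entropy, $I$ for mutual information, and $\tvd{\mu}{\nu}$ for total variation distance. The expectations of a $[0,1]$-valued function under $\mu$ and $\nu$ differ by at most $\tvd{\mu}{\nu}$.

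\subsection{Multi-Party Communication}

We use the model of~\cite{AKNS24}. The edges of a graph on a known vertex set are partitioned among players $P_1,\dots,P_{r+1}$, who may use public and private randomness. In each of $r$ rounds they write one message each on a shared board, in this order. Then $P_{r+1}$ announces the answer.

The \emph{cost} of a protocol is the worst-case total length of the messages. Messages are self-delimiting, so a deterministic protocol of cost $s$ has at most $2^s$ transcripts. We do not charge for the answer, which only strengthens the lower bound. In the next fact, the answer counts as one more message of $P_{r+1}$.

\begin{fact}[Rectangle property]\label{fact:rect}
Run a deterministic protocol on independent inputs, and condition on the board beginning with a given sequence $\pi$ of messages. Then:
\begin{enumerate}
\item[(i)] the inputs are still independent;
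\item[(ii)] the conditional distribution of a player's input does not change when $\pi$ is extended by messages of other players.
\end{enumerate}
\end{fact}
\begin{proof}
The board begins with $\pi$ exactly when each player has an input on which it would write its own messages in $\pi$, given the preceding ones. This is a separate constraint on each input, and a new message changes only the constraint on its sender.
\end{proof}

\subsection{Information and Statistical Distance}

We need one standard consequence of Pinsker's inequality, which states that $\tvd{\mu}{\nu}^2\le\frac12 D_{\mathrm{KL}}(\mu\,\|\,\nu)$ (see~\cite{CT06}).

\begin{fact}\label{fact:info}
If $Y_1,\dots,Y_m$ are independent and $Z$ takes at most $2^s$ values, then
\[
\sum_{i=1}^m \E_{z\sim Z}\tvd{\dist(Y_i\mid Z=z)}{\dist(Y_i)}^2\le \frac s2 .
\]
\end{fact}
\begin{proof}
By Pinsker's inequality, the $i$-th term is at most $I(Y_i;Z)/2$. Let $Y=(Y_1,\dots,Y_m)$. Independence and subadditivity of entropy give $\sum_i I(Y_i;Z)\le H(Y)-H(Y\mid Z)\le H(Z)\le s$.
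\end{proof}

\section{A Tree of Lines}\label{sec:tree}

Fix positive integers $r,a,d$; we choose $a$ and $d$ in Section~\ref{sec:conclude}. Put
\[
L=2^{r+1},\qquad d_j=2^{r-j}d\quad(j\in[r]),\qquad D=d_1+\dots+d_r=(2^r-1)d .
\]
Let $T_j=[a]^{d_j}$, and let $K_j$ be a largest subset of $T_j$ whose vectors all have the same Euclidean norm. The squared norms are integers in $[d_ja^2]$, so
\begin{equation}\label{eq:sphere}
|K_j|\ge \frac{a^{d_j}}{d_j\,a^2}.
\end{equation}

\begin{claim}\label{clm:lines}
Let $t,t^*\in T_j$ and $k,k^*,k'\in K_j$, and let $\sigma\ne\sigma'$ be positive integers. If
\[
t+\sigma k=t^*+\sigma k^*\qquad\text{and}\qquad t+\sigma' k=t^*+\sigma' k',
\]
then $(t,k)=(t^*,k^*)$.
\end{claim}
\begin{proof}
With $u=t-t^*$, we have $k^*=k+u/\sigma$ and $k'=k+u/\sigma'$. If $u\ne0$, then $k,k^*,k'$ are three distinct collinear points on a sphere, which is impossible. So $u=0$, and hence $k=k^*$.
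\end{proof}

\begin{definition}[Nodes]
A \textbf{node} of depth $j\in\{0,\dots,r\}$ is a tuple $v=(t_1,k_1,\dots,t_j,k_j)$ with $t_h\in T_h$ and $k_h\in K_h$. The nodes form a tree under taking prefixes. The root is the empty tuple, and the leaves are the nodes of depth $r$. For $h\le j$, we write $v_h=(t_1,k_1,\dots,t_h,k_h)$ for the ancestor of $v$ at depth $h$.
\end{definition}

\begin{definition}[Vertices]
A \textbf{layer} is a string $\sigma\in\{0,1\}^{r+1}$. We number the layers $1,\dots,L$ and, in arithmetic, let $\sigma$ stand for its number. A \textbf{vertex} is a tuple
\[
z=(\sigma,x_1,\dots,x_r,i),
\]
where $\sigma$ is a layer, $x_h\in[2La]^{d_h}$, and $i\in[a]$. It \textbf{lies on} the node $(t_1,k_1,\dots,t_j,k_j)$ if
\[
x_h=t_h+\sigma k_h\qquad\text{for all }h\in[j].
\]
\end{definition}

There are $La(2La)^D\le(2La)^{D+1}$ vertices. A vertex that lies on a node also lies on all its ancestors.

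For each leaf $v$, layer $\sigma$, and $i\in[a]$, exactly one vertex with layer $\sigma$ and last coordinate $i$ lies on $v$. Call it $z(v,\sigma,i)$. For each $\alpha\in\{0,1\}^r$, we call $\{z(v,\alpha0,i),\,z(v,\alpha1,i)\}$ a \textbf{$(v,i)$-pair}.

\section{The Tradeoff Between Rounds and Communication}

We can now state Results~\ref{res:cc} and~\ref{res:stream} formally. In both statements, $n$ is larger than some absolute constant.

\begin{theorem}\label{thm:cc}
Let $r\ge1$. An $r$-round $(r+1)$-party protocol that finds an MIS of every $n$-vertex graph with probability at least $2^{-\sqrt{\log n}}$ has cost at least
\[
\frac{n^{1+1/(2^r-1)}}{2^{28r\sqrt{\log n}}}.
\]
\end{theorem}

\begin{corollary}\label{cor:stream}
Let $p\ge1$. A $p$-pass streaming algorithm that finds an MIS of every $n$-vertex graph with probability at least $2^{-\sqrt{\log n}}$ uses at least
\[
\frac{n^{1+1/(2^p-1)}}{2^{29p\sqrt{\log n}}}
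\]
bits of space. In particular, a semi-streaming algorithm needs $(\frac12-o(1))\log\log n$ passes.
\end{corollary}
\begin{proof}
Given an algorithm with space $s$, each of $p+1$ players in turn runs it on their own edges and posts the memory state. This is a $p$-round protocol of cost $p(p+1)s\le2^{p\sqrt{\log n}}s$, so Theorem~\ref{thm:cc} gives the space bound. If $p\le(\frac12-\eta)\log\log n$ for a constant $\eta>0$, the bound is $n\cdot2^{\Omega((\log n)^{1/2+\eta})}$, which exceeds $n\cdot\mathrm{polylog}(n)$.
\end{proof}

\subsection{The Hard Distribution}

For $0\le j\le r$, write $Q_j$ for the player $P_{r+1-j}$. In every round the players thus speak in the order $Q_r,Q_{r-1},\dots,Q_0$.

\begin{mdframed}
\textbf{The distribution $\mathcal G$ of graphs on the vertices of Section~\ref{sec:tree}.}

\smallskip\noindent
Give each node $v$ an independent, uniformly random \textbf{label} $X_v$. If $v$ has depth $j<r$, its label is an element of $T_{j+1}$. If $v$ is a leaf, its label is a subset of $[a]$.

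\smallskip\noindent
The \textbf{selected children} of a node $v$ of depth $j<r$ are the nodes $(v,X_v,k)$ for $k\in K_{j+1}$. A vertex is \textbf{stray for $v$} if it lies on $v$ but on no selected child of $v$.
\begin{enumerate}
\item Each node $v$ of depth $j<r$ adds an edge between every two vertices that are stray for $v$ and whose layers first differ in position $j+1$.
\item Each leaf $v$ adds all $(v,i)$-pairs with $i\in X_v$ as edges.
\end{enumerate}
Player $Q_j$ receives the edges added by the nodes of depth $j$.
\end{mdframed}

Under either rule, an edge added by a node of depth $j$ joins two vertices that lie on that node and whose layers first differ in position $j+1$. So no edge goes to two players. The edges of $Q_j$ are determined by the tuple $X^j$ of labels at depth $j$, and we regard $X^j$ as the input of $Q_j$. The inputs $X^0,\dots,X^r$ are independent.

\subsection{Reading Labels from an MIS}

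A leaf $v$ is \textbf{special} if $v_j$ is a selected child of $v_{j-1}$ for every $j\in[r]$. For a vertex set $S$ and a leaf $v$, define
\[
\dec(S,v)=\{\,i\in[a] : \text{no $(v,i)$-pair is contained in $S$}\,\}.
\]
This set depends only on $S$ and $v$, and not on the labels.

\begin{lemma}\label{lem:decode}
For every choice of labels, every MIS $S$ of the resulting graph, and every special leaf $v$, we have $\dec(S,v)=X_v$.
\end{lemma}
\begin{proof}
If $i\in X_v$, then every $(v,i)$-pair is an edge, so $i\in\dec(S,v)$. Now let $i\notin X_v$. We must find a $(v,i)$-pair inside $S$. Write $v=(t_1,k_1,\dots,t_r,k_r)$.

\paragraph{Choosing the pair.}
We choose bits $\alpha_1,\dots,\alpha_r$ in turn so that, for every $j\in[r]$,
\begin{equation}\label{eq:clean}
\text{no vertex of $S$ whose layer begins with $\alpha_1\cdots\alpha_j$ is stray for $v_{j-1}$.}
\end{equation}
Given $\alpha_1,\dots,\alpha_{j-1}$, consider the vertices that are stray for $v_{j-1}$ and whose layers begin with these bits. Split them in two by the $j$-th bit of the layer. The first edge rule joins the two parts completely, so $S$ misses one of them. Let $\alpha_j$ be the bit of that part.

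\paragraph{The pair is in $S$.}
Let $\alpha=\alpha_1\cdots\alpha_r$ and $\sigma\in\{\alpha0,\alpha1\}$, and suppose that $z=z(v,\sigma,i)$ is not in $S$. By maximality, $z$ has a neighbor $z'\in S$. Let $w$ be a node that added this edge, and let $\ell$ be its depth. Both $z$ and $z'$ lie on $w$. The layer $\sigma'$ of $z'$ differs from $\sigma$ and begins with $\alpha_1\cdots\alpha_\ell$.

We show by induction that $w_j=v_j$ for all $j\le\ell$. For $j=0$ both are the root. Let $1\le j\le\ell$ and suppose that $w_j=(v_{j-1},t,k)$. Then $z'$ lies on $v_{j-1}$, and by~\eqref{eq:clean} it is not stray for $v_{j-1}$. So it lies on a selected child of $v_{j-1}$, which has the form $(v_{j-1},t_j,k')$ because $v$ is special. Writing the coordinate $x_j$ of $z$ in two ways, and then that of $z'$, gives
\[
t+\sigma k=t_j+\sigma k_j\qquad\text{and}\qquad t+\sigma'k=t_j+\sigma'k'.
\]
Claim~\ref{clm:lines} yields $(t,k)=(t_j,k_j)$, that is, $w_j=v_j$.

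Hence the edge was added by $v_\ell$. If $\ell<r$, this makes $z$ stray for $v_\ell$, although $z$ lies on the selected child $v_{\ell+1}$. If $\ell=r$, the edge is a $(v,i)$-pair added by $v$, although $i\notin X_v$. Both cases are impossible, so $z(v,\alpha0,i)$ and $z(v,\alpha1,i)$ are in $S$.
\end{proof}

\section{Analysis of the Hard Distribution}

Define
\[
M=\min_{j\in[r]}\ |K_1|\cdots|K_j|\cdot|T_j| .
\]

\begin{lemma}\label{lem:lb}
A deterministic $r$-round protocol of cost $s$ finds an MIS of a graph drawn from $\mathcal G$ with probability at most $2^{-a}+r\sqrt{s/(2M)}$.
\end{lemma}

\subsection{The Setup for Lemma~\ref{lem:lb}}

Draw $\rk_j\in K_j$ uniformly for each $j\in[r]$, independently of each other and of the labels. These variables belong to the analysis, and the players never see them. They define a path from the root $\rv_0$ to a special leaf $\rv_r$ by
\[
\rv_j=(\rv_{j-1},\,X_{\rv_{j-1}},\,\rk_j).
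\]
For $0\le j<r$, let $\Pi_j$ be the board just before $Q_j$ speaks in round $j+1$. Let $\Pi_r$ be the final board, including the answer.

For a node $v$ and a sequence $\pi$ of messages, let
\[
\bias(v,\pi)=\tvd{\dist(X_v\mid\text{the board begins with }\pi)}{\dist(X_v)}\in[0,1].
\]
The quantity we track is
\[
\eps_j=\E\big[\bias(\rv_j,\Pi_j)\big].
\]

\begin{observation}\label{obs:cond}
Conditioned on $\Pi_j=\pi$ and $\rv_j=v$, the label $X_v$ is at total variation distance $\bias(v,\pi)$ from uniform.
\end{observation}
\begin{proof}
The node $\rv_j$ is determined by $X^0,\dots,X^{j-1}$ and $\rk_1,\dots,\rk_j$. By Fact~\ref{fact:rect}(i), these are independent of $X^j$ given $\Pi_j=\pi$. So the extra condition $\rv_j=v$ does not affect $X_v$.
\end{proof}

\subsection{The Bias Grows Slowly}

\begin{claim}\label{clm:step}
We have $\eps_0=0$, and $\eps_j\le\eps_{j-1}+\sqrt{s/(2M)}$ for every $j\in[r]$.
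\end{claim}
\begin{proof}
Player $Q_0$ has not spoken in $\Pi_0$, so $\eps_0=0$ by Fact~\ref{fact:rect}(ii). Now fix $j\in[r]$.

\paragraph{Step 1: Go back one round.}
The board $\Pi_{j-1}$ ends with the round-$j$ message of $Q_j$, and $\Pi_j$ contains no later message of $Q_j$. By Fact~\ref{fact:rect}(ii), $\bias(w,\Pi_j)=\bias(w,\Pi_{j-1})$ for every node $w$ of depth $j$. Hence
\[
\eps_j=\E\big[\bias(\rv_j,\Pi_{j-1})\big].
\]

\paragraph{Step 2: Make the last pointer uniform.}
Let $\rt\in T_j$ be uniform and independent of everything else, and put $\rw=(\rv_{j-1},\rt,\rk_j)$. Condition on $\Pi_{j-1}=\pi$ and $\rv_{j-1}=v$. Then $\rv_j=(v,X_v,\rk_j)$ and $\rw=(v,\rt,\rk_j)$, where $\rk_j$ is still independent of $X_v$ and $\rt$. By Observation~\ref{obs:cond}, these two nodes have distributions at distance $\bias(v,\pi)$. The conditional expectations of $\bias(\rv_j,\pi)$ and $\bias(\rw,\pi)$ therefore differ by at most $\bias(v,\pi)$. Averaging over $\pi$ and $v$ gives
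\[
\eps_j\le\eps_{j-1}+\E\big[\bias(\rw,\Pi_{j-1})\big].
\]

\paragraph{Step 3: A well-spread node has small bias.}
For a fixed node $w$ of depth $j$, the event $\rw=w$ prescribes the values of $\rk_1,\dots,\rk_j$ and $\rt$. These variables are uniform and are independent of each other and of the board. So for every $\pi$,
\[
\Pr[\rw=w\mid\Pi_{j-1}=\pi]\le\frac1{|K_1|\cdots|K_j|\cdot|T_j|}\le\frac1M .
\]
The labels at depth $j$ are independent, and $\Pi_{j-1}$ takes at most $2^s$ values. By Cauchy--Schwarz and Fact~\ref{fact:info},
\[
\Big(\E\big[\bias(\rw,\Pi_{j-1})\big]\Big)^2
\le\E\big[\bias(\rw,\Pi_{j-1})^2\big]
\le\frac1M\sum_{w\text{ of depth }j}\E\big[\bias(w,\Pi_{j-1})^2\big]
\le\frac{s}{2M}.
\]
Together with Step 2, this proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lb}]
If the answer $S$ is an MIS, then $X_{\rv_r}=\dec(S,\rv_r)$ by Lemma~\ref{lem:decode}. The right side is determined by $\Pi_r$ and $\rv_r$, and a uniform leaf label takes any given value with probability $2^{-a}$. By Observation~\ref{obs:cond}, the equality holds with probability at most $2^{-a}+\eps_r$. Finally, $\eps_r\le r\sqrt{s/(2M)}$ by Claim~\ref{clm:step}.
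\end{proof}

\subsection{Concluding the Proof of Theorem~\ref{thm:cc}}\label{sec:conclude}

Let $\lambda=\sqrt{\log n}$, and take a protocol of cost $s$ that succeeds with probability at least $2^{-\lambda}$. Against any fixed input distribution, we may assume by averaging that the protocol is deterministic.

\paragraph{The main case: $2^r\le\lambda$.}
Set
\[
d=\lceil\lambda/2^r\rceil\qquad\text{and}\qquad a=\big\lfloor n^{1/(D+1)}/(2L)\big\rfloor .
\]
Then $\lambda\le2^rd\le2\lambda$, so $\lambda/2\le D+1\le2\lambda$ and $2^{\lambda/2}\le n^{1/(D+1)}\le2^{2\lambda}$. Since $L\le2\lambda$ and $n$ is large,
\[
\lambda+1\le \frac{n^{1/(D+1)}}{4L}\le a\le2^{2\lambda}.
\]
Graphs from $\mathcal G$ have at most $(2La)^{D+1}\le n$ vertices, and we pad them to $n$ with isolated vertices. Lemma~\ref{lem:lb} gives $2^{-\lambda}\le2^{-\lambda-1}+r\sqrt{s/(2M)}$, and hence
\begin{equation}\label{eq:s}
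s\ge\frac{M}{2r^2\,2^{2\lambda}}\ge\frac{M}{2^{3r\lambda}}.
\end{equation}

It remains to estimate $M$. As $4L=2^{r+3}$, we have
\[
a^D\ge\frac{n}{(4L)^{D+1}\,a}\ge\frac{n}{2^{2(r+3)\lambda+2\lambda}}\ge\frac{n}{2^{10r\lambda}}.
\]
By~\eqref{eq:sphere}, $|K_j|\ge a^{d_j}/2^{5\lambda}$. Also $(d_1+\dots+d_j)+d_j=2^rd$ for every $j\in[r]$. Therefore
\[
M\ge\frac{a^{2^rd}}{2^{5r\lambda}}=\frac{(a^D)^{1+1/(2^r-1)}}{2^{5r\lambda}}\ge\frac{n^{1+1/(2^r-1)}}{2^{25r\lambda}},
\]
and~\eqref{eq:s} gives the theorem.

\paragraph{The remaining case: $2^r>\lambda$.}
Here $n^{1/(2^r-1)}\le2^{2\lambda}$, so the claimed bound is less than $n/4$. Give $P_1$ a uniformly random subset of a fixed matching with $\lfloor n/2\rfloor$ edges, and give the other players nothing. The protocol has at most $2^s$ possible answers, and each is an MIS of at most one of these graphs. Thus $2^{-\lambda}\le2^{s-\lfloor n/2\rfloor}$, which implies $s\ge n/4$. \qed

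\end{document}
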